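\documentclass[10pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\scshape}{\thesection}{1em}{}

\numberwithin{equation}{section}
\newtheoremstyle{result}{\medskipamount}{\medskipamount}{\itshape}{}{\scshape}{.\ ---}{ }%
  {\thmnumber{#2 }\thmname{#1}\thmnote{ (#3)}}
\theoremstyle{result}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\para}[1]{\par\medskip\refstepcounter{equation}%
  \noindent{\scshape\theequation\ #1.}\ ---\ \ignorespaces}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\QQl}{\mathbb{Q}_{\ell}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HB}{\mathrm{H}_{\mathrm{B}}}
\newcommand{\Hl}{\mathrm{H}_{\ell}}
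\newcommand{\GB}{\mathrm{G}_{\mathrm{B}}}
\newcommand{\Glc}{\mathrm{G}_{\ell}^{\circ}}
\newcommand{\Ch}{\mathrm{X}^{*}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\noindent\textsc{\Large A short proof of the Mumford--Tate conjecture for the
product of an abelian surface and a K3~surface}

\medskip
\noindent\hfill Claude. Autonomous unpublished manuscript

\section{Introduction}

We give a short proof of the theorem below, which is due to Commelin~\cite{Co16}.
The conjecture is stated in \S\ref{conjecture}, and the argument is summarised in \S\ref{outline}.

\begin{theorem}\label{main}
Let $A$ be an abelian surface and $X$ a K3~surface, both defined over a finitely generated field $K \subset \CC$.
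Then $\HH^{2}(A \times X)(1)$ satisfies the Mumford--Tate conjecture, for every prime~$\ell$.
\end{theorem}

\para{The Mumford--Tate conjecture}\label{conjecture}%
Let $Y$ be a smooth projective variety over~$K$, and let $\bar K \subset \CC$ be the algebraic closure of~$K$.
The symbol $M = \HH^{i}(Y)(n)$ stands for two objects:
the Hodge structure $\HB^{i}(Y)(n)$ on the rational singular cohomology of~$Y(\CC)$,
and the representation $\Hl^{i}(Y)(n)$ of $\Gal(\bar K/K)$ on the $\ell$-adic cohomology of~$Y_{\bar K}$.
We identify $\Hl^{i}(Y)(n)$ with $\HB^{i}(Y)(n) \otimes \QQl$ by the comparison theorem.
Write $\GB(M)$ for the Mumford--Tate group of the first object,
and $\Glc(M)$ for the identity component of the Zariski closure of the image of Galois on the second.
The conjecture asserts that
\[
  \Glc(M) = \GB(M) \otimes \QQl .
\]

\para{Earlier work}\label{earlier}%
The proof in~\cite{Co16} starts from the conjecture for~$A$ and for~$X$;
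the latter is a theorem of Tankeev~\cite{Ta} and Andr\'e~\cite{An96}.
It uses the conjecture on centres and its independence of~$\ell$,
lists the possible Mumford--Tate groups of both surfaces, and then treats four cases by four methods.
Commelin later dealt with products of K3~surfaces~\cite{Co17}.
In~\cite{Co19b} he showed that the conjecture passes from two abelian motives to their direct sum;
Vasiu~\cite{Va08} had obtained a similar statement with one type of group excluded.
The theorem of~\cite{Co19b} is far more general than theorem~\ref{main}.
It again takes the conjecture for the factors as input,
and its proof depends, through~\cite{Co19a}, on Kisin's work on points modulo~$p$ of Shimura varieties.

None of these results is used here, not even the conjecture for $A$ or~$X$.
Our inputs are the classical theorems recalled in section~\ref{inputs}:
those of Deligne, Faltings and Weil on abelian varieties, Chebotaryov's density theorem,
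and the Kuga--Satake construction.
We need no classification of groups or of endomorphism algebras, and no division into cases.
We work with one arbitrary prime~$\ell$, and we do not specialise to number fields.

\para{Outline of the proof}\label{outline}%
Replacing $A$ by its Kummer surface, we may consider two K3~surfaces $X_{1}$ and~$X_{2}$.
Let $V = V_{1} \oplus V_{2}$ be the first cohomology of the product of their Kuga--Satake varieties.
The $\ell$-adic group~$H$ of~$V$ lies in the Mumford--Tate group~$G$, and the two have the same commutant.
It is then enough to prove that maximal tori $S \subset T$ of these groups are equal (section~\ref{groups}).

In section~\ref{frobenius} we find an ordinary Frobenius element $\varphi \in S$
such that a character~$\chi$ of~$S$ is determined by the $p$-adic valuations of~$\chi(\varphi)$.
This turns characters into functions on a finite set, and the weights of~$V$ into functions with values in~$\{0,1\}$.
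It follows that distinct weights of~$T$ on~$V$ stay distinct on~$S$ (lemma~\ref{separate}).
On the other hand, an elementary fact about odd functions (section~\ref{odd}) shows that
all linear relations on~$S$ between the weights of~$X_{1}$ and those of~$X_{2}$
come from weights that $V_{1}$ and~$V_{2}$ have in common.
Hence these relations also hold on~$T$, and in section~\ref{proof} we conclude that $S = T$.

\para{Notation and terminology}\label{notation}%
We fix a prime~$\ell$ and an algebraic closure~$k$ of~$\QQl$.
The character group $\Ch(T)$ of a torus~$T$ is written additively, and $\Ch(T)_{\QQ} = \Ch(T) \otimes \QQ$.
To \emph{enlarge}~$K$ is to replace it by a finitely generated extension inside~$\CC$.
This replaces the image of Galois by a subgroup of finite index, so it changes neither $\Glc(M)$ nor~$\GB(M)$.
The conjecture is also insensitive to summands of~$\HH^{2}(Y)(1)$ spanned by classes of divisors,
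because both groups act trivially on them.

\para{Attributions}%
The study of $\ell$-adic groups through Frobenius tori and the valuations of eigenvalues is due to Serre~\cite{Se81};
see also Noot~\cite{No95} and Pink~\cite{Pi98}.
Lemma~\ref{generic} is a version of Serre's theorem on maximal Frobenius tori.
The trace argument in lemma~\ref{ordinary} goes back to Katz and Ogus~\cite{Og82};
ordinary reductions of K3~surfaces were obtained by Tankeev, Joshi--Rajan~\cite{JR01} and Bogomolov--Zarhin~\cite{BZ09}.
The link between ordinarity and minuscule weights, which underlies lemma~\ref{separate}, is found in~\cite{Za85,No95}.
The independence statement in lemma~\ref{basis} reflects Zarhin's description of the Frobenius eigenvalues
of an ordinary K3~surface~\cite{Za93}.
Lemma~\ref{rank} is a well-known consequence of the theory of Borel and de~Siebenthal; compare \S4 of~\cite{LP95}.
Kuga--Satake varieties already serve in one of the four cases of~\cite{Co16},
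and \cite{Co19b} also ends by applying Faltings's theorem to auxiliary abelian varieties.
What we add is the way these ideas are combined, and the treatment of the product by lemma~\ref{signs}.
All the lemmas are proved in full.

\section{Some remarks on reductive groups with the same commutant}\label{groups}

In this section $V$ is a finite-dimensional vector space over~$k$,
and $H \subset G \subset \GL(V)$ are connected reductive groups with $\End_{H}(V) = \End_{G}(V)$.
We choose maximal tori $S \subset H$ and $T \subset G$ with $S \subset T$.

\begin{lemma}\label{separate}
Assume that no three distinct weights of~$S$ on~$V$ form an arithmetic progression.
Then distinct weights of~$T$ on~$V$ have distinct restrictions to~$S$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a weight of~$S$, with weight space~$V_{\lambda}$.
The torus~$T$ preserves~$V_{\lambda}$, and we must show that it acts on it by scalars.
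Choose a system of positive roots of~$H$ for which $\lambda$ is dominant, and let $\alpha$ be a positive root.
Then $\langle \lambda + \alpha, \alpha^{\vee} \rangle \ge 2$.
If $\lambda + \alpha$ were a weight, then by the representation theory of~$\mathfrak{sl}_{2}$
so would be $\lambda - \alpha$, against the assumption.
Therefore $V_{\lambda}$ consists of highest weight vectors.
In other words $V_{\lambda} \cong \Hom_{H}(W, V)$, where $W$ is irreducible of highest weight~$\lambda$.
It follows that every endomorphism of~$V_{\lambda}$ is induced by an element of $\End_{H}(V) = \End_{G}(V)$,
and hence commutes with~$T$.
\end{proof}

\begin{lemma}\label{rank}
If $S = T$, then $H = G$.
\end{lemma}
\begin{proof}
The centre of~$H$ lies in~$\End_{H}(V)$, so it commutes with~$G$.
A root~$\alpha$ of~$G$ is therefore trivial on the centre of~$H$,
which means that $\alpha = \beta_{1} + \dots + \beta_{n}$ for certain roots~$\beta_{j}$ of~$H$.
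We show by induction on~$n$ that the root space $\mathfrak{g}_{\alpha} \subset \Lie(G)$ lies in~$\Lie(H)$.
As $\langle \alpha, \alpha^{\vee} \rangle = 2$, we may assume that $\langle \beta_{n}, \alpha^{\vee} \rangle > 0$.
Then either $\alpha = \beta_{n}$, and we are done, or $\alpha - \beta_{n}$ is a root of~$G$.
In that case $\mathfrak{g}_{\alpha} = [\mathfrak{g}_{\alpha - \beta_{n}}, \mathfrak{g}_{\beta_{n}}]$,
which lies in $\Lie(H)$ by induction.
Thus $\Lie(H) = \Lie(G)$.
\end{proof}

\section{A remark on odd functions and transitive group actions}\label{odd}

Let $\Gamma$ be a group that acts transitively on a finite set~$\Omega$,
and let $\iota \in \Gamma$ be a central element with $\iota^{2} = 1$.
A function $f \colon \Omega \to \QQ$ is \emph{odd} if $f(\iota v) = -f(v)$ for all $v \in \Omega$.
A \emph{sign function} is an odd function with values in~$\{1, -1\}$.

\begin{lemma}\label{signs}
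For $i = 1,2$, let $\pi_{i}$ be an equivariant map from~$\Omega$ to a $\Gamma$-set,
and let $F_{i}$ be the space of odd functions that are constant on the fibres of~$\pi_{i}$.
Then $F_{1} \cap F_{2}$ is spanned by the sign functions that it contains.
\end{lemma}
\begin{proof}
Let $Q$ be the quotient of~$\Omega$ by the equivalence relation generated by the fibres of $\pi_{1}$ and~$\pi_{2}$.
Then $\Gamma$ acts transitively on~$Q$, and $F_{1} \cap F_{2}$ is the space of odd functions on~$Q$.
If the central element~$\iota$ fixes one point of~$Q$, it fixes all of them, and $F_{1} \cap F_{2} = 0$.
Otherwise, choose one point in each of the $n$ orbits of~$\iota$ on~$Q$.
Evaluation at these points identifies $F_{1} \cap F_{2}$ with~$\QQ^{n}$,
and its sign functions with the spanning set~$\{1,-1\}^{n}$.
\end{proof}

\section{Several classical results on abelian varieties and K3~surfaces}\label{inputs}

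From now on $K$ is a finitely generated subfield of~$\CC$.

\begin{theorem}[Deligne, Faltings]\label{DF}
Let $B$ be an abelian variety over~$K$, and put $M = \HH^{1}(B)$.
Then $\Glc(M) \subset \GB(M) \otimes \QQl$.
Both groups are connected and reductive, and they have the same commutant in $\End(\Hl^{1}(B))$.
\end{theorem}
\begin{proof}
The inclusion holds because Hodge classes on abelian varieties are absolute Hodge;
see 2.9 and~2.11 of~\cite{De82}, and \S3 there for the reductivity of~$\GB(M)$.
The commutant of $\GB(M)$ is spanned by $\End(B_{\CC}) = \End(B_{\bar K})$.
By theorem~1 of~\cite{Fa84}, the group $\Glc(M)$ is reductive and its commutant is spanned by $\End(B_{\bar K})$ too.
\end{proof}

\begin{theorem}[Weil]\label{weil}
Let $B$ be an abelian variety over~$\FF_{p}$, with $p \ne \ell$.
The geometric Frobenius acts semisimply on~$\Hl^{1}(B)$.
Its characteristic polynomial has integer coefficients, and all its complex roots have absolute value~$\sqrt{p}$.
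\end{theorem}
\begin{proof}
See \S\S19 and~21 of~\cite{Mu70}, and \cite{Tate66}.
\end{proof}

\begin{theorem}[Chebotaryov's density theorem]\label{cheb}
Let $R$ be a finitely generated normal ring with fraction field~$K$.
The Frobenius conjugacy classes at the maximal ideals of~$R$ whose residue field is a prime field
form a dense subset of $\pi_{1}(\Spec R)$.
\end{theorem}
\begin{proof}
By theorem~7 of~\cite{Se65}, each conjugacy class in a finite quotient of $\pi_{1}(\Spec R)$
is the Frobenius class at a set of maximal ideals of positive Dirichlet density.
The maximal ideals whose residue field is not prime have density~$0$.
Indeed, $\Spec R$ has $O(q^{\dim R - 1})$ points over~$\FF_{q}$,
and the sum of $1/q$ over the prime powers~$q$ that are not prime converges.
\end{proof}

\para{The spin representation}\label{spin}%
Let $X$ be a K3~surface over~$K$, and let $P \subset \HB^{2}(X)(1)$ be the orthogonal complement
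of the class of an ample divisor defined over~$K$.
It is a quadratic space of odd dimension~$21$, so its even Clifford algebra~$C$ is central simple.
The group $\GSpin(P)$, which consists of units of~$C$, is an extension of $\SO(P)$ by the scalars.
We let it act on~$C$ by left multiplication.
Over~$k$ this is a sum of copies of the spin representation.

Consider a homomorphism from a torus to~$\GSpin(P)_{k}$.
The weights of the torus on $P \otimes k$, with multiplicity, can be listed as $0, \pm e_{1}, \dots, \pm e_{10}$.
If $c$ denotes the spinor norm, then its weights on $C \otimes k$ are
\[
  \tfrac12 (c \pm e_{1} \pm \dots \pm e_{10}),
\]
where every choice of signs occurs equally often.

\begin{theorem}[Kuga--Satake, Deligne]\label{KS}
After enlarging~$K$, there is an abelian variety~$B$ over~$K$ and an identification $\HB^{1}(B) = C$
with the following property.
The Hodge structure on $\HB^{1}(B)$ and the Galois action on $\Hl^{1}(B)$ are given by homomorphisms to $\GSpin(P)$,
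and these lift the homomorphisms to $\SO(P)$ that give the Hodge structure on~$P$
and the Galois action on $P \otimes \QQl$.
\end{theorem}
\begin{proof}
The claim on Hodge structures is the definition of the Kuga--Satake variety~\cite{De72}.
We may assume that $B$ and the right action of~$C$ on it (up to isogeny) are defined over~$K$,
and that Galois acts on $P \otimes \QQl$ with determinant~$1$.
Let Galois act on the algebra $C \otimes \QQl$ through its action on $P \otimes \QQl$.
After enlarging~$K$, the isomorphism $C \otimes \QQl \to \End_{C}(\Hl^{1}(B))$ given by left multiplication
is Galois equivariant; see proposition~6.5 of~\cite{De72} and its proof, or 1.7.1 of~\cite{An96}.

Now $\sigma \in \Gal(\bar K/K)$ commutes with the right action of~$C$,
so it acts on $\Hl^{1}(B)$ as left multiplication by a unit~$u$ of $C \otimes \QQl$.
Let $g \in \GSpin(P)(k)$ lift the action of~$\sigma$ on $P \otimes \QQl$.
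The equivariance says that $u$ and~$g$ induce the same inner automorphism of $C \otimes k$.
Hence they differ by a scalar.
\end{proof}

\section{Frobenius elements for a pair of K3~surfaces}\label{frobenius}

\para{Notation}\label{setup}%
Let $X_{1}$ and~$X_{2}$ be K3~surfaces over~$K$.
Enlarge~$K$, and attach $P_{i}$ and~$B_{i}$ to~$X_{i}$ as in \S\ref{spin} and theorem~\ref{KS}.
Put
\[
  V_{i} = \HB^{1}(B_{i}) \otimes k, \quad V = V_{1} \oplus V_{2}, \quad
  H = \Glc(\HH^{1}(B_{1} \times B_{2}))_{k}, \quad G = \GB(\HH^{1}(B_{1} \times B_{2}))_{k}.
\]
Enlarging $K$ once more, we assume that the image of Galois lies in~$H$.
By theorem~\ref{DF} we are in the situation of section~\ref{groups}, and we choose maximal tori $S \subset T$ as there.

By theorem~\ref{KS} we have $G \subset \GSpin(P_{1})_{k} \times \GSpin(P_{2})_{k}$.
Let $0, \pm e_{i,1}, \dots, \pm e_{i,10} \in \Ch(T)$ be the weights on $P_{i} \otimes k$,
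and let $c_{i} \in \Ch(T)$ be the spinor norm of the $i$-th factor.
Both $B_{i}$ have dimension $d = 2^{19}$, and $T$ acts on $\det V_{i}$ through~$d c_{i}$.
The Hodge structures $\det \HB^{1}(B_{i})$ are both isomorphic to~$\QQ(-d)$, so $c_{1} = c_{2}$.
We call this character~$c$. The weights of~$T$ on~$V_{i}$ are then
\begin{equation}\label{weights}
  \tfrac12 (c \pm e_{i,1} \pm \dots \pm e_{i,10}).
\end{equation}
In particular, each $e_{i,j}$ is a difference of two weights of~$V_{i}$.
Since $V$ is faithful, its weights generate~$\Ch(T)$, and their restrictions generate~$\Ch(S)$.

\para{Slope functions}\label{slopes}%
Choose $R$ as in theorem~\ref{cheb}, with $1/\ell \in R$,
such that the $X_{i}$ extend to smooth projective schemes over~$R$ and the $B_{i}$ to abelian schemes.
The Galois action on~$V$ then factors through $\pi_{1}(\Spec R)$.
We call $\varphi \in S(k)$ a \emph{Frobenius element} if it is conjugate in~$H$ to the image of
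a geometric Frobenius at a maximal ideal of~$R$ whose residue field is a prime field~$\FF_{p}$.

Let $\varphi$ be a Frobenius element.
By theorem~\ref{weil}, its eigenvalues on~$V$ generate a Galois extension $L \subset k$ of~$\QQ$,
of degree at most $(\dim V)!$.
Let $\Omega$ be the finite set of valuations $v \colon L^{\times} \to \QQ$ with $v(p) = 1$.
The \emph{slope function} of a character~$\chi$ of $S$ or of~$T$ is
\[
  s(\chi) \colon \Omega \to \QQ, \qquad v \mapsto v(\chi(\varphi)).
\]
The map~$s$ is additive, and we extend it to $\Ch(S)_{\QQ}$ and~$\Ch(T)_{\QQ}$.
The determinant of~$\varphi$ on~$V_{1}$ is $c(\varphi)^{d} = p^{d}$, so $s(c)$ is the constant function~$1$.

Let $t_{i} \colon S \to \mathbb{A}^{1}$ be the trace on $P_{i} \otimes k$.
For $n \ge 1$, the Lefschetz trace formula for the reduction of~$X_{i}$ reads
\begin{equation}\label{lefschetz}
  \# X_{i}(\FF_{p^{n}}) = 1 + p^{n} \bigl( 1 + t_{i}(\varphi^{n}) \bigr) + p^{2n}.
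\end{equation}
Hence $p\, t_{i}(\varphi) \in \ZZ$, and the characteristic polynomial of~$\varphi$ on $P_{i} \otimes k$
has rational coefficients.

We call $\varphi$ \emph{ordinary} if, for $i = 1,2$ and for each $v \in \Omega$,
one of the ten numbers $v(e_{i,j}(\varphi))$ is~$\pm 1$ and the other nine are~$0$.
In that case (\ref{weights}) shows that the slope function of every weight of~$V$ has values in~$\{0,1\}$.

\begin{lemma}\label{ordinary}
The ordinary Frobenius elements are Zariski dense in~$S$.
\end{lemma}
\begin{proof}
Let $Z \subset S$ be the closure of the set of all Frobenius elements.
Every semisimple element of~$H$ is conjugate into~$S$.
So, by theorems \ref{weil} and~\ref{cheb}, the map $H/S \times Z \to H$, $(h,z) \mapsto h z h^{-1}$ has dense image.
Comparing dimensions gives $Z = S$.

Next, $t_{i}$ is not constant.
If it were, then the $e_{i,j}$ would be trivial on~$S$, by linear independence of characters.
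Then $S$, and therefore~$H$, would act on~$V_{i}$ by scalars.
So would~$G$, which has the same commutant.
This is impossible, as two different Hodge types occur in~$\HB^{1}(B_{i})$.

Consequently the Frobenius elements~$\varphi$ for which neither $t_{1}(\varphi)$ nor $t_{2}(\varphi)$
lies in the finite set $\ZZ \cap [-21, 21]$ are still dense in~$S$.
We show that they are ordinary. Fix $i$, and $v \in \Omega$.
The eigenvalues of~$\varphi$ on $P_{i} \otimes k$ are quotients of eigenvalues on~$V_{i}$,
so their complex absolute values are~$1$, and $|t_{i}(\varphi)| \le 21$.
Thus $t_{i}(\varphi)$ lies in $p^{-1}\ZZ$ but not in~$\ZZ$, and $v(t_{i}(\varphi)) = -1$.
It follows that $|v(e_{i,j}(\varphi))| \ge 1$ for some~$j$.
On the other hand, the eigenvalues of~$\varphi$ on~$V_{i}$ are algebraic integers.
Choosing the signs in~(\ref{weights}) so as to minimise the valuation, we find
\[
  \sum_{j=1}^{10} |v(e_{i,j}(\varphi))| \le 1 .
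\]
Together these two inequalities say that $\varphi$ is ordinary.
\end{proof}

\begin{lemma}\label{generic}
There is an ordinary Frobenius element for which $s$ is injective on~$\Ch(S)$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a Frobenius element, and let $\chi \in \Ch(S)$ satisfy $s(\chi) = 0$.
The number $\chi(\varphi)$ is a product of integer powers of eigenvalues~$\alpha$ of~$\varphi$ on~$V$.
Both $\alpha$ and its complex conjugate $p/\alpha$ are algebraic integers, so $\chi(\varphi)$ is a unit away from~$p$.
Since $s(\chi) = 0$, it is a unit.
Its complex absolute values are all equal, and hence equal to~$1$.
By Kronecker's theorem $\chi(\varphi)$ is a root of unity.
As $[L : \QQ]$ is bounded, we have $\chi(\varphi)^{N} = 1$ for an integer $N \ge 1$
that depends on neither $\varphi$ nor~$\chi$.

If $\varphi$ is ordinary, then for each $v \in \Omega$ the linear form $\chi \mapsto v(\chi(\varphi))$ on~$\Ch(S)$
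sends the weights of~$V$ to~$\{0,1\}$.
There are only finitely many linear forms with this property.
So only finitely many subgroups of~$\Ch(S)$ arise as the kernel of~$s$,
when $\varphi$ runs through the ordinary Frobenius elements.
Pick a non-zero character in each non-zero subgroup that arises, and call these $\chi_{1}, \dots, \chi_{r}$.
By lemma~\ref{ordinary} there is an ordinary~$\varphi$ with $\chi_{m}(\varphi)^{N} \ne 1$ for all~$m$.
For this~$\varphi$ the kernel of~$s$ contains no~$\chi_{m}$, and so it is zero.
\end{proof}

\section{The main theorem: comparison of the maximal tori}\label{proof}

\para{Notation}%
We keep the notation of section~\ref{frobenius}, and fix $\varphi$ as in lemma~\ref{generic}.
The group $\Gamma = \Gal(L/\QQ)$ acts transitively on~$\Omega$, by $\gamma v = v \circ \gamma^{-1}$.
Let $\iota \in \Gamma$ be complex conjugation for some embedding of~$L$ in~$\CC$.
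It sends every eigenvalue~$\alpha$ of~$\varphi$ on~$V$ to~$p/\alpha$.
This formula shows that $\iota$ is central, and that it inverts the numbers~$e_{i,j}(\varphi)$.
So the functions $s(e_{i,j})$ are odd, in the sense of section~\ref{odd}.

For $v \in \Omega$, let $\pi_{i}(v) \in L$ be the unique eigenvalue of~$\varphi$ on $P_{i} \otimes k$
at which $v$ takes the value~$1$.
The set of eigenvalues is stable under~$\Gamma$, by~(\ref{lefschetz}),
so the map $\pi_{i} \colon \Omega \to L$ is equivariant.
Let $F_{i}$ be the space of odd functions on~$\Omega$ that are constant on the fibres of~$\pi_{i}$,
and let $E_{i} \subset \Ch(T)_{\QQ}$ be the span of $e_{i,1}, \dots, e_{i,10}$.

\begin{lemma}\label{distinct}
Distinct weights of~$T$ on~$V$ have distinct slope functions.
\end{lemma}
\begin{proof}
Three distinct functions with values in $\{0,1\}$ never form an arithmetic progression.
Since $s$ is injective on~$\Ch(S)$, neither do three distinct weights of~$S$ on~$V$.
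By lemma~\ref{separate}, distinct weights of~$T$ have distinct restrictions to~$S$,
and these have distinct slope functions.
\end{proof}

\begin{lemma}\label{basis}
For $i = 1,2$, the map~$s$ restricts to an isomorphism $E_{i} \to F_{i}$.
Let $r_{i}$ be its inverse.
If $f \in F_{i}$ is a sign function, then $\frac12 (c + r_{i}(f))$ is a weight of~$T$ on~$V_{i}$.
\end{lemma}
\begin{proof}
Let $J$ be the set of~$j$ with $e_{i,j} \ne 0$ in~$\Ch(T)$, and let $j \in J$.
As $e_{i,j}$ is a difference of two weights of~$V$, lemma~\ref{distinct} gives $s(e_{i,j}) \ne 0$.
Because $\varphi$ is ordinary, the function $s(e_{i,j})$ equals~$1$ on the fibre of~$\pi_{i}$ over~$e_{i,j}(\varphi)$,
equals~$-1$ on the fibre over~$e_{i,j}(\varphi)^{-1}$, and vanishes elsewhere.
These two fibres are exchanged by~$\iota$, and they are non-empty since $s(e_{i,j}) \ne 0$.
Again because $\varphi$ is ordinary, each $v \in \Omega$ lies in the support of $s(e_{i,j})$ for exactly one $j \in J$.
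Thus the $s(e_{i,j})$ with $j \in J$ form a basis of~$F_{i}$, which proves the first claim.
The coordinates of a sign function in this basis are all~$\pm 1$,
so the second claim follows from~(\ref{weights}).
\end{proof}

\begin{theorem}\label{twoK3}
Let $X_{1}$ and~$X_{2}$ be K3~surfaces over~$K$.
Then $\HH^{2}(X_{1})(1) \oplus \HH^{2}(X_{2})(1)$ satisfies the Mumford--Tate conjecture.
\end{theorem}
\begin{proof}
Let $f \in F_{1} \cap F_{2}$ be a sign function.
By lemma~\ref{basis}, both $\frac12 (c + r_{1}(f))$ and $\frac12 (c + r_{2}(f))$ are weights of~$T$ on~$V$.
They have the same slope function, so lemma~\ref{distinct} gives $r_{1}(f) = r_{2}(f)$.
By lemma~\ref{signs}, the maps $r_{1}$ and~$r_{2}$ agree on all of $F_{1} \cap F_{2}$.

We deduce that $s$ is injective on~$\Ch(T)_{\QQ}$.
By~(\ref{weights}), an element of this space can be written as $\chi = ac + m_{1} - m_{2}$,
with $a \in \QQ$ and $m_{i} \in E_{i}$. Suppose that $s(\chi) = 0$.
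Since $s(c) = 1$ and the $s(m_{i})$ are odd, we have $a = 0$.
Then $f = s(m_{1}) = s(m_{2})$ lies in $F_{1} \cap F_{2}$, and $\chi = r_{1}(f) - r_{2}(f) = 0$.

As $s$ factors through the restriction $\Ch(T)_{\QQ} \to \Ch(S)_{\QQ}$, we obtain $S = T$.
Lemma~\ref{rank} gives $H = G$.
By theorem~\ref{KS}, the images of $H$ and~$G$ in $\SO(P_{1})_{k} \times \SO(P_{2})_{k}$
are $\Glc(P_{1} \oplus P_{2})_{k}$ and $\GB(P_{1} \oplus P_{2})_{k}$.
These groups are therefore equal over~$k$, and hence over~$\QQl$.
Adding back the two ample classes finishes the proof (\S\ref{notation}).
\end{proof}

Taking $X_{1} = X_{2}$ recovers the theorem of Tankeev and Andr\'e.

\para{Proof of theorem~\ref{main}}%
Enlarge $K$ so that the $2$-torsion points of~$A$ are rational.
Let $\tilde A$ be the blow-up of~$A$ in these sixteen points,
and let $X_{1} = \tilde A/\{\pm 1\}$ be the Kummer surface of~$A$, which is a K3~surface.
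The involution acts trivially on $\HH^{2}(\tilde A)$, so pullback gives isomorphisms
\[
  \HH^{2}(X_{1})(1) \cong \HH^{2}(\tilde A)(1) \cong \HH^{2}(A)(1) \oplus D,
\]
where $D$ is spanned by the classes of the exceptional curves.
They respect the Hodge structures, the Galois actions and the comparison isomorphisms.
Since $\HH^{1}(X) = 0$, the K\"unneth formula yields
\[
  \HH^{2}(X_{1})(1) \oplus \HH^{2}(X)(1) \cong \HH^{2}(A \times X)(1) \oplus D .
\]
The left-hand side satisfies the Mumford--Tate conjecture by theorem~\ref{twoK3},
and the summand~$D$ may be dropped (\S\ref{notation}).
As $\ell$ was arbitrary, the theorem is proved. \qed

\end{document}
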